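\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,fullpage}

\newcommand{\ceil}[1]{\left\lceil #1 \right\rceil}
\newcommand{\floor}[1]{\left\lfloor #1 \right\rfloor}
\newcommand{\cP}{\mathcal{P}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{theorema}{Theorem}

\begin{document}

\title{The 2-tone chromatic number of planar graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a 2-tone coloring, every vertex gets two colors, adjacent vertices get
disjoint pairs, and vertices at distance 2 get different pairs. Let $\tau_2(G)$
be the least number of colors in such a coloring of $G$. Cranston and LaFayette
conjectured that planar graphs with maximum degree $\Delta$ satisfy
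$\tau_2(G)\le\sqrt{3\Delta}+O(1)$. We prove this conjecture and find the exact
extremal value: for all large $\Delta$, the maximum of $\tau_2(G)$ is the least
$k$ with $\binom k2\ge\floor{3\Delta/2}+13$. The same formula holds on every
fixed surface. We also show that for each fixed $t\ge2$, the $t$-tone chromatic
number of a graph of bounded degeneracy has order $\sqrt\Delta$.
\end{abstract}

\section{Introduction}

Many coloring problems constrain vertices that are close together as well as
those that are adjacent. The most familiar asks for a proper coloring of the
{\em square} $G^2$, in which two vertices are joined when their distance in $G$
is at most 2. Wegner~\cite{W} conjectured that $\floor{3\Delta/2}+1$ colors
suffice when $G$ is planar with maximum degree $\Delta\ge8$. Havet, van den
Heuvel, McDiarmid, and Reed~\cite{HHMR} proved the bound $(3/2+o(1))\Delta$,
even for list coloring, and a recent preprint~\cite{W26} proves Wegner's
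conjecture for large $\Delta$.

In {\em $t$-tone coloring}, each vertex gets several colors, and the number of
colors that two vertices may share grows with their distance. Our graphs are
finite, and they are simple unless we call them multigraphs. We write $d(u,v)$
for distance, $N(v)$ for the neighborhood of $v$, and $\Delta(G)$ for the
maximum degree.

\begin{definition}\cite{BP}
A {\em label} is a set of $t$ colors from $\{1,\ldots,k\}$. A {\em $t$-tone
$k$-coloring} of $G$ gives each vertex $v$ a label $f(v)$ so that
$|f(u)\cap f(v)|<d(u,v)$ whenever $u\ne v$. The least $k$ for which one exists
is the {\em $t$-tone chromatic number} $\tau_t(G)$.
\end{definition}

The labels in a 2-tone $k$-coloring properly color $G^2$, so
$\binom k2\ge\chi(G^2)$. The converse problem is harder, since a coloring of
$G^2$ gives no control over which labels on adjacent vertices intersect.

Bickle and Phillips~\cite{BP} determined $\tau_2$ for trees, where it is
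$\sqrt{2\Delta}+O(1)$. Cranston, Kim, and Kinnersley~\cite{CKK} showed that
trees have $\tau_t=O(\sqrt\Delta)$ for each fixed $t$, and that $r$-degenerate
graphs with $r\ge2$ have $\tau_t\le rt+rt^2\Delta^{1-1/t}$. Cranston and
LaFayette~\cite{CL} proved that planar graphs have
$\tau_2\le2\sqrt\Delta+O(1)$. They also gave planar graphs that need more than
$\sqrt{3\Delta}$ colors, and they conjectured that these are essentially the
worst.

\begin{conjecture}\cite{CL}\label{conj}
There is a constant $C$ such that every planar graph $G$ satisfies
$\tau_2(G)\le\sqrt{3\Delta(G)}+C$.
\end{conjecture}

In Section~\ref{two} we prove an exact form of this conjecture. Let $k(\Delta)$
be the least positive integer $k$ with $\binom k2\ge\floor{3\Delta/2}+13$.

\begin{theorema}\label{A}
For each $s\ge3$ there is a $\Delta_0$ such that the following holds for all
$\Delta\ge\Delta_0$. If $G$ has no $K_{3,s}$ minor and $\Delta(G)\le\Delta$,
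then $\tau_2(G)\le k(\Delta)$. Equality holds for some planar graph with maximum
degree $\Delta$.
\end{theorema}

Graphs of Euler genus $g$ have no $K_{3,2g+3}$ minor, so the theorem covers the
plane and every other fixed surface. Conjecture~\ref{conj} follows, because
$k(\Delta)\le\sqrt{3\Delta}+2$ for large $\Delta$, while $k(\Delta_0)$ colors
suffice when $\Delta(G)\le\Delta_0$.

From~\cite{HHMR} we take the plan of viewing most vertices as edges of a
multigraph, passing to a subgraph that satisfies a cut inequality, and coloring
its edges by Kahn's method~\cite{K}. Amini, Esperet, and van den
Heuvel~\cite{AEH} developed this plan further. We do not use~\cite{W26}. Our
main additional task is to make adjacent labels disjoint without waste. Each
colored neighbor of a vertex excludes on the order of $\sqrt\Delta$ labels, and
the extremal graphs may leave no label to spare.

In Section~\ref{general} we turn to arbitrary $t$, and we lower the exponent
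$1-1/t$ in the bound of~\cite{CKK} to $1/2$, which is optimal.

\begin{theorema}\label{B}
If $G$ is $r$-degenerate and $1\le r\le\Delta(G)$, then
$\tau_t(G)\le\ceil{5t^2\sqrt{r\Delta(G)}}$.
\end{theorema}

This gives the order of $\tau_t$ on planar graphs for every fixed $t\ge2$. For
$t\ge3$ we do not determine the leading constant.

\section{2-tone Coloring of Planar Graphs}\label{two}

In this section all labels have size 2. We start with the lower bound in
Theorem~\ref{A}. The graphs are those of Wegner~\cite{W}, and the examples
in~\cite{CL} are similar but lack the edge $xy$.

\begin{proposition}\label{lower}
For each $\Delta\ge61$, some planar graph $G$ with maximum degree $\Delta$ has
$\tau_2(G)\ge k(\Delta)$.
\end{proposition}
\begin{proof}
Begin with vertices $x,y,z$ and the edge $xy$. Add $\ceil{\Delta/2}-1$ vertices
adjacent to $x$ and $y$, add $\floor{\Delta/2}$ adjacent to $x$ and $z$, and add
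$\floor{\Delta/2}$ adjacent to $y$ and $z$. Consider a 2-tone $k$-coloring. The
$\floor{3\Delta/2}+1$ vertices other than $z$ are pairwise within distance 2, so
their labels are distinct. In particular, $k\ge15$.

If $x,y,z$ have pairwise disjoint labels, then 12 labels meet two of these, and
none of the 12 can be used. Otherwise, two of $x,y,z$ share a color, and the
$k-1$ labels containing it are absent from the $\floor{3\Delta/2}-1$ added
vertices. In both cases $\binom k2\ge\floor{3\Delta/2}+13$.
\end{proof}

For the upper bound we need three tools. The first is a standard sparsity lemma
(compare~\cite{HHMR}), and it is our only use of the excluded minor.

\begin{lemma}\label{sparse}
For each $s\ge3$ there is a positive integer $c$ such that every graph $F$ with
no $K_{3,s}$ minor has the following properties.
\begin{enumerate}
\item[(a)] $|E(F)|\le c|V(F)|$.
\item[(b)] If $A$ and $R$ are disjoint vertex sets and each vertex of $A$ has at
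least three neighbors in $R$, then at most $c|R|$ edges join $A$ to $R$.
\end{enumerate}
\end{lemma}
\begin{proof}
By a theorem of Mader~\cite{M}, part (a) holds with some constant $c_0$. For (b),
start with the edgeless graph $F'$ on $R$ and examine the vertices of $A$ in
turn. If the current vertex has two neighbors in $R$ that are nonadjacent in
$F'$, then join one such pair. The final $F'$ is a minor of $F$, so it has at
most $c_0|R|$ edges. It is also $2c_0$-degenerate, so it has at most
$2c_0^2|R|$ triangles. Each vertex of $A$ that contributed no edge is adjacent
to all three vertices of some triangle of $F'$, and three vertices have fewer
than $s$ common neighbors in $F$. Thus $|A|\le(c_0+2sc_0^2)|R|$. Now apply (a)
to $F[A\cup R]$.
\end{proof}

The second tool is Kahn's theorem on list edge-coloring~\cite{K}, in the form
stated in~\cite{AEH}. We have written out its hypothesis using Edmonds'
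description of the matching polytope~\cite{E}. Say that a nonnegative weighting
of the edges of a multigraph has {\em slack $\delta$} if the total weight at each
vertex is at most $1-\delta$, and each vertex set $W$ of odd size spans total
weight at most $(1-\delta)(|W|-1)/2$.

\begin{theorem}\cite{K,AEH}\label{kahn}
Fix $0<\delta<1$ and $\nu>0$, and let $\Delta$ be sufficiently large. Let $H$ be
a loopless multigraph with maximum degree at most $\Delta$, in which each edge
$e$ has a list $L(e)$ of at least $\nu\Delta$ colors. If the weighting
$e\mapsto1/|L(e)|$ has slack $\delta$, then $H$ has a proper edge-coloring from
these lists.
\end{theorem}

The third tool supplies the slack when no triangle is too heavy.

\begin{lemma}\label{fractional}
Let $0<\theta\le1$. Let $F$ be a graph with edge weights $m(e)\ge\theta$ and
vertex weights $q(v)\in[0,1/2]$ such that
\begin{enumerate}
\item[(a)] the edges at each vertex $v$ have total weight at most $1/2+q(v)$;
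\item[(b)] the edges inside each vertex set $W$ have total weight at most
$\sum_{v\in W}q(v)$;
\item[(c)] the edges of each triangle have total weight at most $7/5$.
\end{enumerate}
Then the weighting $\mu(uv)=m(uv)/(1/2+q(u)+q(v))$ has slack $\theta/60$.
\end{lemma}
\begin{proof}
Fix a vertex $v$. Let $a=1/2+q(v)$, and let $p$ be the total $m$-weight at $v$,
so that $p\le a\le1$. Applying (b) to $N(v)\cup\{v\}$ gives
$\sum_{u\in N(v)}q(u)\ge p-q(v)$. Hence
$$\sum_{u\in N(v)}\mu(uv)=\frac pa-\sum_{u\in N(v)}\frac{m(uv)q(u)}{a(a+q(u))}
\le\frac pa-\frac{2\theta}3\bigl(p-q(v)\bigr).$$
The last expression increases with $p$, and at $p=a$ it equals $1-\theta/3$.

Next let $W$ have odd size, and write $\mu(W)$ for the total $\mu$-weight inside
$W$. Suppose that $|W|\ge5$. For $v\in W$, let $p_v$ be the total $m$-weight of
the edges from $v$ to $W$. By convexity,
$$\frac1{1/2+q(u)+q(v)}\le\frac1{1+4q(u)}+\frac1{1+4q(v)}.$$
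Also $2p_v\le1+4q(v)$ by (a), so
$$\frac{3p_v}{1+4q(v)}=p_v+\frac{2p_v}{1+4q(v)}\bigl(1-2q(v)\bigr)
\le p_v+1-2q(v).$$
Summing over $W$ and using (b) gives
$\mu(W)\le|W|/3\le\frac56\cdot\frac{|W|-1}2$.

Finally, suppose that $|W|=3$. If $W$ is not a triangle, then its edges share a
vertex, and the first paragraph applies. Otherwise, let $T=\sum_{v\in W}q(v)$,
let $m_v$ be the weight of the edge opposite $v$, let $M=\sum_{v\in W}m_v$, and
let $z_v=1/2-q(v)$. Both $T$ and $T+z_v$ lie in $(0,3/2]$, so
$$\mu(W)=\sum_{v\in W}\frac{m_v}{T+z_v}
=\frac MT-\sum_{v\in W}\frac{m_vz_v}{T(T+z_v)}
\le\frac MT-\frac{4\theta}9\left(\frac32-T\right).$$
If $T\ge29/20$, then (c) gives $\mu(W)\le28/29$. If $T<29/20$, then $M\le T$
gives $\mu(W)\le1-\theta/45$.
\end{proof}

We now set up the induction. Fix $s$, take $c$ from Lemma~\ref{sparse}, and put
$b=4c(c+1)$. Let $\Delta$ be large, let $k=k(\Delta)$, and let $G$ have no
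$K_{3,s}$ minor and maximum degree at most $\Delta$. Note that
$k\le2\sqrt\Delta$ and that each label meets fewer than $2k$ labels. Asymptotic
notation refers to $\Delta\to\infty$, with bounds that depend only on $s$.

We keep $G$ fixed and shrink the set of vertices to be colored. Along the way we
impose extra disjointness conditions, which we record by short paths. These
conditions will provide the exact count in the extremal case.

\begin{definition}
For $U\subseteq V(G)$, let $\deg_U(v)=|N(v)\cap U|$. A {\em state} is a pair
$(U,\cP)$, where $\cP$ is a set of 5-vertex paths in $G$, such that
\begin{enumerate}
\item[(S1)] $\deg_U(v)\le b$ whenever $v\notin U$;
\item[(S2)] $\deg_U(v)\le\Delta/4$ whenever $v$ lies on a path of $\cP$;
\item[(S3)] each vertex lies on at most two paths of $\cP$, and each vertex of
$U$ lies on at most one.
\end{enumerate}
Two vertices of $U$ are {\em tied} if one lies on a path of $\cP$ on which the
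other has a neighbor. A {\em good coloring} of the state assigns labels to $U$
so that two vertices have disjoint labels if they are adjacent or tied, and have
different labels if they have a common neighbor in $G$.
\end{definition}

A good coloring of the state $(V(G),\emptyset)$ is a 2-tone $k$-coloring of $G$.
So suppose that some state has no good coloring, and fix such a state $(U,\cP)$
with $|U|$ minimum. The next three lemmas describe this state.

Call a vertex $v$ of $G$ {\em small} if $\deg_U(v)\le b$, {\em big} otherwise,
and a {\em hub} if $\deg_U(v)\ge\Delta/3$. Let $R$ be the set of big vertices
and $R_0$ the set of hubs. By (S1) we have $R_0\subseteq R\subseteq U$, and by
(S2) no hub lies on a path of $\cP$. If $B$ is a nonempty set of small vertices
of $U$, then $(U\setminus B,\cP)$ is a state, so it has a good coloring.

Let $J$ be the graph on $U$ in which two vertices are joined if they are
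adjacent in $G$, are tied, or have a small common neighbor. Every constraint on
a good coloring comes from an edge of $J$ or from a big common neighbor. The
word ``neighbor'' by itself always refers to $G$.

\begin{lemma}\label{structure}
There are an integer $D$ with $1\le D\le\Delta^{1/3}$ and a set $Z$ with
$R\subseteq Z\subseteq U$ such that $D|Z|=o(|U|)$ and the following holds. Each
vertex of $U\setminus Z$ has degree at most $D$ in $J$ and has exactly two big
neighbors, both of which are hubs.
\end{lemma}
\begin{proof}
We first show that $|E(J)|=O(|U|)$. At most $c|U|$ pairs in $U$ are adjacent. A
small vertex $w$ is a common neighbor of at most $b\deg_U(w)$ pairs. By
Lemma~\ref{sparse}, the sum of $\deg_U(w)$ is at most $2c|U|$ over $w\in U$, and
at most $c|U|$ over those $w\notin U$ with $\deg_U(w)\ge3$. The pairs arising
from vertices $w\notin U$ with $\deg_U(w)=2$ are the edges of a minor of $G$, so
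there are at most $c|U|$ of them. To count tied pairs, add to $U$ the vertices
of all paths of $\cP$ that meet $U$. By (S3), the resulting set has size at most
$5|U|$, so it spans at most $5c|U|$ edges. Each tied pair arises from one of
these edges, and each edge yields at most 20 tied pairs.

Let $Y_i$ be the set of vertices with degree greater than $i$ in $J$. We have
$\sum_{i\ge1}|Y_i|\le2|E(J)|$. Comparing with the harmonic series, we find $D$
with $1\le D\le\Delta^{1/3}$ and $D|Y_D|=O(|U|/\log\Delta)$. Let $Z$ consist of
$R$, $Y_D$, and all vertices of $U$ with at least three big neighbors. By
Lemma~\ref{sparse}(b),
\begin{equation}\label{Zbound}
|Z|\le|Y_D|+(c+1)|R|.
\end{equation}

Let $v\in U\setminus Z$, and suppose that $v$ is not adjacent to two hubs. Then
its big neighbors have at most $4\Delta/3$ neighbors in $U$ altogether. Take a
good coloring of $(U\setminus\{v\},\cP)$. Exclude the labels on those vertices,
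and exclude every label that meets the label of a $J$-neighbor of $v$. Since
$4\Delta/3+2kD<\binom k2$, some label remains for $v$. This gives a good
coloring of $(U,\cP)$, a contradiction.

It follows that no vertex of $R\setminus R_0$ has a neighbor in $U\setminus Z$.
Counting edges inside $Z$ gives $b|R\setminus R_0|\le2c|Z|$, that is,
$(c+1)|R\setminus R_0|\le|Z|/2$. Now \eqref{Zbound} yields
$|Z|\le2|Y_D|+2(c+1)|R_0|$. Counting edges inside $U$ gives
$|R_0|\le6c|U|/\Delta$, so $D|Z|=o(|U|)$.
\end{proof}

For distinct hubs $x$ and $y$, let $Q_{xy}$ be the set of their common neighbors
in $U\setminus Z$. These sets partition $U\setminus Z$. Call $v\in Q_{xy}$
{\em plain} if all its $J$-neighbors lie in $Q_{xy}\cup\{x,y\}$. The
{\em bundle} $B_{xy}$ is the set of plain vertices in $Q_{xy}$.

\begin{lemma}\label{plain}
All but $o(|U|)$ vertices of $U$ are plain.
\end{lemma}
\begin{proof}
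Suppose that $v\in Q_{xy}$ is not plain, and choose a $J$-neighbor $u$ of $v$
outside $Q_{xy}\cup\{x,y\}$. Choose a $v,u$-path in $G$ according to the reason
that $uv\in E(J)$: a single edge, a path through a small common neighbor, or a
path whose interior lies on the member of $\cP$ that ties $u$ and $v$. This path
has at most six vertices and avoids $x$ and $y$. Let $S_v$ be its longest
initial segment that avoids $Z$. Then $S_v$ has at least three neighbors in $Z$.
Two are $x$ and $y$. The third is the first vertex of $Z$ on the path if there
is one, and otherwise it is a hub adjacent to $u$.

Fix a vertex $a$, and consider the vertices $v\ne a$ with $a\in S_v$. If
$a\in U$, then $a\notin Z$ and $av\in E(J)$ for each such $v$, so there are at
most $D$ of them. If $a\notin U$, then $a$ is an interior vertex of the chosen
path. The second vertex of that path lies in $S_v$ and hence is small. It either
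equals $a$ or lies on a path of $\cP$ through $a$, so there are at most $11b$
choices for $v$. Thus each vertex lies in $O(D)$ of the sets $S_v$.

Let $n$ be the number of vertices in $U\setminus Z$ that are not plain. We can
greedily select $\Omega(n/D)$ pairwise disjoint sets $S_v$. Contracting them and
applying Lemma~\ref{sparse}(b) shows that $n=O(D|Z|)$. Hence
$n+|Z|=o(|U|)$.
\end{proof}

Suppose that $B$ is a union of bundles and $f$ is a good coloring of
$(U\setminus B,\cP)$. Let $L(xy)$ be the set of labels that are disjoint from
$f(x)\cup f(y)$ and are not used by $f$ on any neighbor of $x$ or $y$. A
{\em distribution} assigns to each vertex of each bundle $B_{xy}\subseteq B$ a
label from $L(xy)$, so that vertices adjacent to the same hub get different
labels. A distribution ignores the edges of $J$ inside each $Q_{xy}$. Our last
lemma repairs these by a switching argument of the kind used by Sauer and
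Spencer~\cite{SS}.

\begin{lemma}\label{switch}
Let $B$ be a union of bundles, each of size greater than $5kD$, and let $f$ be a
good coloring of $(U\setminus B,\cP)$. If there is a distribution, then
$(U,\cP)$ has a good coloring.
\end{lemma}
\begin{proof}
Extend $f$ by a distribution. Any two vertices with a big common neighbor now
have different labels. In particular, the labels on each $Q_{xy}$ are distinct.
Call an edge of $J$ {\em bad} if it has an end in $B$ and the labels on its ends
meet. Choose the distribution with the fewest bad edges. It suffices to show
that there are none.

Suppose that $v\in B_{xy}\subseteq B$ is an end of a bad edge. We seek
$v'\in B_{xy}$ such that
\begin{enumerate}
\item[(i)] $v'$ is neither $v$ nor a $J$-neighbor of $v$;
\item[(ii)] $f(v')$ is disjoint from the label of each $J$-neighbor of $v$;
\item[(iii)] $f(v)$ is disjoint from the label of each $J$-neighbor of $v'$.
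\end{enumerate}
Condition (i) excludes at most $D+1$ vertices, and (ii) excludes at most $2kD$.
For (iii), recall that $v'$ is plain and that $f(v)$ is disjoint from $f(x)$ and
$f(y)$. Fewer than $2k$ vertices of $Q_{xy}$ have labels meeting $f(v)$, and
each has degree at most $D$ in $J$. So (iii) also excludes at most $2kD$
vertices, and $v'$ exists. Exchanging the labels of $v$ and $v'$ gives a
distribution with no bad edge at either vertex, and hence with fewer bad edges.
\end{proof}

We can now prove the upper bound, which together with Proposition~\ref{lower}
gives Theorem~\ref{A}.

\begin{theorem}
Fix $s\ge3$, and let $\Delta$ be sufficiently large. If $G$ has no $K_{3,s}$
minor and $\Delta(G)\le\Delta$, then $\tau_2(G)\le k(\Delta)$.
\end{theorem}
\begin{proof}
If not, then we may choose $(U,\cP)$ as above. We will find a distribution on a
union of bundles, each of size $\Omega(\Delta)$. Since $5kD=O(\Delta^{5/6})$,
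Lemma~\ref{switch} then gives a contradiction. There are two cases.

\medskip
{\bf Case (1):} {\em For some hubs $x,y,z$, each of $B_{xy},B_{yz},B_{xz}$ has
size at least $2\Delta/5$.} Let $B$ be the union of these bundles. Choose
$v\in B_{xy}$ and $v'\in B_{yz}$, and let $P$ be the path $xvyv'z$. Each of
$x,y,z$ lies on no path of $\cP$ and has at most $\Delta/5$ neighbors in
$U\setminus B$. Each of $v,v'$ is small and lies on at most one path of $\cP$.
Thus $(U\setminus B,\cP\cup\{P\})$ is a state. By minimality it has a good
coloring $f$, which is also good for $(U\setminus B,\cP)$.

Let $A_x$ be the set of neighbors of $x$ in $U\setminus(B\cup\{x,y,z\})$, and
define $A_y$ and $A_z$ likewise. Because of $P$, the set
$I=f(x)\cup f(y)\cup f(z)$ consists of six colors, none of which appears on
$A_x\cup A_y\cup A_z$.

We use Hall's theorem to give the vertices of $B$ distinct labels from their
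lists. Each list has size at least $\binom k2-4k-2\Delta/5\ge\Delta$, and any two
of the bundles together have at most $\Delta$ vertices. So we need only show
that the union of the three lists has size at least $|B|$. Call a label
{\em lost} if it lies in none of the lists, and let $e$ be the number of edges
of $G$ inside $\{x,y,z\}$.

Among the labels contained in $I$, the 12 that meet two of $f(x),f(y),f(z)$ are
lost. The label $f(z)$ lies in $L(xy)$ unless $z$ is adjacent to $x$ or $y$, and
similarly for $f(x)$ and $f(y)$. At most $e+1$ of $x,y,z$ have a neighbor in
$\{x,y,z\}$, so at most $13+e$ labels contained in $I$ are lost.

No label with exactly one color in $I$ is lost. Indeed, if that color is in
$f(z)$, say, then the label lies in $L(xy)$.

Let $\beta$ be the number of lost labels disjoint from $I$. Each appears on at
least two of $A_x,A_y,A_z$, so $2\beta\le|A_x|+|A_y|+|A_z|$. Summing the degrees
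of $x,y,z$ gives
$$2|B|+2e+|A_x|+|A_y|+|A_z|\le3\Delta.$$
Hence $|B|+e+\beta\le\floor{3\Delta/2}$. The number of labels that are not lost
is therefore at least
$$\binom k2-(13+e)-\beta\ge\floor{3\Delta/2}-e-\beta\ge|B|,$$
and a distribution exists.

\medskip
{\bf Case (2):} {\em There are no such hubs.} We first discard the thin bundles.
The pairs $xy$ with $B_{xy}\ne\emptyset$ are the edges of a minor of $G$, so at
most $c|R_0|$ bundles are nonempty. Let $\rho=5000c$. For some
$\gamma\in\{\rho^{-1},\ldots,\rho^{-\rho}\}$, at most $c|R_0|/\rho$ bundles have
size in $[\gamma\Delta/\rho,\gamma\Delta)$. Call a bundle {\em thick} if its
size is at least $\gamma\Delta$. The other bundles contain at most
$2c\gamma\Delta|R_0|/\rho$ vertices in total. Put $\eta=\gamma/1000$. Note that
$\gamma$ comes from a finite set depending only on $s$.

For $X\subseteq R_0$, let $H_X$ be the multigraph on $X$ that has $|B_{xy}|$
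edges joining $x$ and $y$ when $B_{xy}$ is thick, and none otherwise. For
$x\in X$, let $\sigma_X(x)=\deg_U(x)-\deg_{H_X}(x)$.

Each plain vertex is adjacent to two hubs, so Lemma~\ref{plain} gives
$|U|\le\Delta|R_0|$. In particular, $R_0\ne\emptyset$. The vertices of $U$ that
are not plain include the hubs, and they span $o(|U|)$ edges. Therefore
$\sum_{x\in R_0}\sigma_{R_0}(x)\le(4c\gamma/\rho+o(1))\Delta|R_0|$, and so
$X=R_0$ satisfies
\begin{equation}\label{average}
\sum_{x\in X}\sigma_X(x)\le\eta\Delta|X|.
\end{equation}
Let $X$ be a minimal nonempty subset of $R_0$ satisfying \eqref{average}, and
write $H=H_X$ and $\sigma=\sigma_X$. Since hubs have at least $\Delta/3$
neighbors in $U$, the multigraph $H$ has an edge.

For $W\subseteq X$, let $e(W)$ count the edges of $H$ inside $W$, and let
$\partial(W)$ count those with exactly one end in $W$. If
$\emptyset\ne W\ne X$, then $X\setminus W$ violates \eqref{average}, which means
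that $\sum_{x\in X\setminus W}\sigma(x)+\partial(W)>\eta\Delta|X\setminus W|$.
Subtracting this from \eqref{average} gives
$$\sum_{x\in W}\sigma(x)\le\partial(W)+\eta\Delta|W|,$$
and this holds also when $W$ is $\emptyset$ or $X$. Summing degrees gives
$2e(W)+\partial(W)\le\Delta|W|-\sum_{x\in W}\sigma(x)$. With
$\Lambda=(1+\eta)\Delta$, we conclude that
\begin{equation}\label{density}
e(W)\le\sum_{x\in W}\left(\frac\Lambda2-\sigma(x)\right).
\end{equation}

On the simple graph underlying $H$, set
$$m(xy)=\frac{|B_{xy}|}\Lambda\qquad\text{and}\qquad
q(x)=\frac12-\frac{\sigma(x)}\Lambda.$$
We check the hypotheses of Lemma~\ref{fractional} with $\theta=\gamma/2$. The
bundles are thick, so $m(xy)\ge\theta$. Inequality \eqref{density} gives (b),
and for $|W|=1$ it gives $q(x)\ge0$. Condition (a) holds because
$\deg_H(x)\le\Lambda-\sigma(x)$. In any triangle, one edge has weight less than
$2/5$ by the assumption of this case, and the other two have total weight at
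most 1 by (a). This gives (c). Hence the weighting $\mu$ of that lemma has slack
$\gamma/120$.

Let $B$ be the union of the thick bundles with both hubs in $X$, and let $f$ be a
good coloring of $(U\setminus B,\cP)$. Each $x\in X$ has exactly $\sigma(x)$
neighbors in $U\setminus B$. So for each edge $xy$ of $H$,
\begin{align*}
|L(xy)|&\ge\tfrac32\Delta-4k-\sigma(x)-\sigma(y)\\
&=\Lambda\left(\tfrac12+q(x)+q(y)\right)-\tfrac32\eta\Delta-4k\\
&\ge(1-4\eta)\Lambda\left(\tfrac12+q(x)+q(y)\right).
\end{align*}
Thus $|L(xy)|\ge\Delta/3$ and $|B_{xy}|/|L(xy)|\le\mu(xy)/(1-4\eta)$. Give the
list $L(xy)$ to every edge of $H$ joining $x$ and $y$. Since
$$\frac{1-\gamma/120}{1-4\eta}=\frac{1-\gamma/120}{1-\gamma/250}
\le1-\frac\gamma{250},$$
the weighting by reciprocal list sizes has slack $\gamma/250$. By
Theorem~\ref{kahn}, the multigraph $H$ has a proper edge-coloring from these
lists. This is a distribution on $B$.
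\end{proof}

\section{General $t$-tone Coloring of Sparse Graphs}\label{general}

We now allow labels of any size $t$. The lower bound comes from a single
neighborhood.

\begin{proposition}
If $t\ge2$, then every graph $G$ satisfies
$\tau_t(G)\ge\sqrt{t(t-1)\Delta(G)}$.
\end{proposition}
\begin{proof}
In a $t$-tone $k$-coloring, no pair of colors lies in the labels of two neighbors
of the same vertex. Hence $\binom k2\ge\Delta(G)\binom t2$.
\end{proof}

A graph is {\em $r$-degenerate} if its vertices can be ordered so that each has
at most $r$ earlier neighbors. To prove Theorem~\ref{B}, we color greedily and
count forbidden labels as in~\cite{CKK}. The gain comes from the choice of
ordering. To find it, we count each short path from the end where it has fewer
choices, an idea that Agnarsson and Halld\'orsson~\cite{AH} used for powers of
sparse graphs.

\begin{theorem}
If $G$ is $r$-degenerate with maximum degree $\Delta\ge r\ge1$, then
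$\tau_t(G)\le\ceil{5t^2\sqrt{r\Delta}}$ for every positive integer $t$.
\end{theorem}
\begin{proof}
Let $k=\ceil{5t^2\sqrt{r\Delta}}$. For $1\le d\le t$, the proportion of labels
that share at least $d$ colors with a given label is at most
$$\binom td\binom{k-d}{t-d}\Big/\binom kt\le\frac1{d!}\left(\frac{t^2}k\right)^d.$$
Call the right side $p_d$. Give each pair of vertices at distance $d\le t$ in
$G$ the weight $p_d$, and give all other pairs weight 0.

Orient $G$ with all outdegrees at most $r$. For each pair at distance $d\le t$,
fix a shortest path between its vertices. Starting from one of the two ends, at
least half of the steps follow the orientation. Charge the weight of the pair to
such an end. There are at most $2^d$ patterns of forward and backward steps.
From a given vertex, a pattern with $j\ge d/2$ forward steps is followed by at
most $r^j\Delta^{d-j}\le(r\Delta)^{d/2}$ walks. So each vertex is charged at most
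$$\sum_{d=1}^t2^d(r\Delta)^{d/2}p_d\le\sum_{d\ge1}\frac{(2/5)^d}{d!}
=e^{2/5}-1<\frac12.$$

It follows that the pairs inside any nonempty vertex set $S$ have total weight
less than $|S|/2$. Hence some vertex of $S$ has total weight less than 1 to the
rest of $S$. Remove such vertices one at a time, keeping the weights fixed, and
color in the reverse order. When we reach a vertex, the proportion of labels
forbidden by the vertices already colored is less than 1, so a label is
available.
\end{proof}

\end{document}
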